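\documentclass[UKenglish,letterpaper,11pt]{article}

\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Factoring Pattern-Free Permutations by Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonnet, Bourneuf, Geniet, and Thomassé [SODA '24] proved that the permutations avoiding a pattern of size~$k$ are products of $2^{2^{O(k)}}$ separable permutations.
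We give a short proof of this theorem, which also lowers the bound to~$2^{O(k)}$.
It applies a single operation, the folding of an interval, to the sequence of divisions that one obtains greedily from the Marcus--Tardos theorem.
A round of folds costs one separable factor and decreases a width parameter by one.

As a complement, we show that the same operation, applied to better chosen divisions, needs only~$O(k^2)$ factors.
This answers their question of whether a polynomial bound holds.
\end{abstract}

\section{Introduction}\label{sec:intro}

A good explanation of why a class of objects is small is a recipe that builds all its members from a few simple ones.
For permutations, the natural classes are defined by forbidden patterns.
A permutation~$\sigma$ \emph{contains} the pattern~$\pi$ if some subsequence of $\sigma(1),\dots,\sigma(n)$ is in the same relative order as~$\pi$, and \emph{avoids}~$\pi$ otherwise.
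Marcus and Tardos~\cite{MT04} proved that an $N \times N$ 0,1-matrix avoiding~$\pi$ has at most~$c_\pi N$ ones, for some constant~$c_\pi$, and Fox~\cite{Fox13} showed that one can take $c_\pi = 2^{O(\card{\pi})}$.
By a reduction of Klazar~\cite{Klazar00}, it follows that only exponentially many permutations of each size avoid~$\pi$.

Bonnet, Bourneuf, Geniet, and Thomassé~\cite{BBGT24} found a recipe for these permutations.
Its ingredients are the \emph{separable} permutations, which are generated from the one-element permutation by direct and skew sums.
Their main theorem~\cite[Theorem~1.1]{BBGT24} writes every permutation avoiding~$\pi$ as a product of $2^{2^{O(\card{\pi})}}$ separable ones.
The purpose of this paper is to prove it simply, in the following stronger form.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
    Let~$\pi$ be a pattern.
    If~$\sigma$ avoids~$\pi$, then~$\sigma$ is a product of at most $6c_\pi - 1 = 2^{O(\card{\pi})}$ separable permutations.
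\end{restatable}

We use two results without proof: the Marcus--Tardos theorem, and the description of separable permutations by two forbidden patterns.
The proof in~\cite{BBGT24} relies on both as well.

\subsection{Length of the factorisation}

Bonnet et al.\ ask whether their bound can be made polynomial in~$\card{\pi}$~\cite[Question~1.2]{BBGT24}, and propose a single-exponential bound as an intermediate goal.
Theorem~\ref{thm:main} reaches this goal.
With one more construction, its key lemma settles the question itself.

\begin{restatable}{theorem}{polythm}\label{thm:poly}
    Let~$\pi$ be a pattern of size~$k$.
    If~$\sigma$ avoids~$\pi$, then~$\sigma$ is a product of $O(k \log c_\pi) = O(k^2)$ separable permutations.
\end{restatable}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

As in~\cite{BBGT24}, a permutation is a pair of linear orders on a set.
To factorise it is to walk from one order to the other by separable steps.

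\paragraph*{The earlier proof.}
The only previous proof that we know of is the one in~\cite{BBGT24}.
It starts from the decomposition of Guillemot and Marx~\cite{GM14}, passes through twin-width~\cite{tww1} to matrices without large almost mixed minors, and proceeds by induction on the size of these minors.
A step of the induction builds a delayed decomposition, colours the mixed graph of each node by means of a bound on circle graphs, factorises the colour classes, and reassembles the results through shuffles and substitutions.
Each step triples the number of factors, which causes the second exponential.

\paragraph*{Chains and width.}
We keep the same starting point, which takes a paragraph to prove, and run the induction directly on it.
The argument of Guillemot and Marx yields finer and finer divisions of the permutation matrix, in which each row and each column has at most $d = 3c_\pi$ non-empty cells.
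These cells form a binary tree.
If all of them were intervals of both orders, the permutation would be separable.
What we know is that they can be gathered into nested intervals of at most~$d$ cells each, namely the rows for one order and the columns for the other.
We say that the orders have \emph{width} at most~$d$.

\paragraph*{Folding.}
To lower the width from~$d$ to~$d-1$, we scan the divisions from coarse to fine, and split an interval in two whenever it consists of~$d$ cells.
This is done by a \emph{fold}: one cell moves to the front of the interval, and the remainder is reversed.
A single fold is separable, as was already used in~\cite[Lemma~2.2]{BBGT24}, but nested folds need not be.
The new observation is that a set that we fold has as many cells as a whole row can have, so it \emph{is} a whole row.
It is therefore an interval of the original order too, and folding it is a substitution.
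Hence all the folds together cost one separable factor.

\subsection{Perspectives}

There are at most~$8^{rn}$ products of~$r$ separable permutations of size~$n$.
As noted in~\cite{BBGT24}, lower bounds on the number of pattern-avoiding permutations thus give lower bounds on the number of factors.
Those of Fox~\cite{Fox13} show that $\Omega(k^{1/4})$ factors are needed for some patterns of size~$k$.
The optimal bound is therefore polynomial, with an exponent that remains to be found.

\begin{question}
    Do $O(\log c_\pi)$ separable factors suffice for all permutations avoiding~$\pi$?
\end{question}

Bonnet et al.\ also implement their factorisation in linear time.
Our proofs are constructive, but we do not study running times.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:chains} defines the width and bounds it for pattern-avoiding permutations.
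Section~\ref{sec:folding} shows how to decrease it, which completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:poly} is needed only for Theorem~\ref{thm:poly}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite non-empty set, orders are linear, and logarithms are in base~2.
For partitions~$\Ac,\Bc$ of~$X$, we write $\Ac \wedge \Bc$ for the partition into the non-empty sets $A \cap B$ with $A \in \Ac$ and $B \in \Bc$.

\subsection{Biorders and separable permutations}

A \emph{biorder} $(X,<,\prec)$ consists of two orders on~$X$.
It encodes the permutation sending the rank of each element in~$<$ to its rank in~$\prec$, and every permutation arises in this way.
Restricting to a subset of~$X$ gives a pattern, and the permutation of $(X,<_1,<_3)$ is the product of those of $(X,<_2,<_3)$ and $(X,<_1,<_2)$.

In this language, a biorder is \emph{separable} if $\card{X} = 1$, or if~$X$ can be split into two non-empty sets which are intervals of both orders, and on each of which the biorder is separable.
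This property is unaffected by exchanging the two orders or by reversing one of them.
It is equivalent to avoiding both~$2413$ and~$3142$~\cite{BBL98}.

A \emph{step} replaces an order~$<$ by an order~$\prec$ such that $(X,<,\prec)$ is separable; it may leave the order unchanged.
The \emph{distance} between two orders is the least number of steps leading from one to the other.
It is symmetric and satisfies the triangle inequality.
If~$<_1$ and~$<_2$ are at distance at most~$r$, then $(X,<_1,<_2)$ encodes a product of~$r$ separable permutations.

It is well known that separable permutations are closed under substitution.
We use this fact in the following form.

\begin{lemma}\label{lem:subst}
    Let~$Y$ be an interval of both~$<$ and~$\prec$, and let~$\prec'$ be obtained from~$\prec$ by reordering the elements of~$Y$ among themselves.
    If $(X,<,\prec)$ and $(Y,<,\prec')$ are separable, then so is $(X,<,\prec')$.
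\end{lemma}
\begin{proof}
    Suppose that a set~$Z$ induces~$2413$ or~$3142$ in $(X,<,\prec')$.
    Then $Z \cap Y$ is an interval of~$Z$ for both orders.
    Neither pattern has such a common interval of size two or three, so $Z \subseteq Y$ or $\card{Z \cap Y} \le 1$.
    In the first case $(Y,<,\prec')$ is not separable.
    In the second, $\prec$ and~$\prec'$ agree on~$Z$, so $(X,<,\prec)$ is not separable.
\end{proof}

\subsection{Divisions}

\begin{theorem}[Marcus and Tardos~\cite{MT04}, Fox~\cite{Fox13}]\label{thm:MT}
    For every permutation~$\pi$ of size~$k$, there is an integer $c_\pi \ge 2$, with $c_\pi = 2^{O(k)}$, such that the following holds for all~$N$.
    Every $N \times N$ 0,1-matrix with more than~$c_\pi N$ ones has a $k \times k$ submatrix with a one in each position $(i,\pi(i))$.
\end{theorem}

One may take $c_\pi = 3(k+1)^2 2^{4k}$, by a result of Cibulka and Kyn\v{c}l~\cite{CK17}.
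The original value $2k^4\binom{k^2}{k}$ from~\cite{MT04} is already more than enough to recover the bound of~\cite{BBGT24}.

A \emph{division} $(\Rc,\Cc)$ of $(X,<_1,<_2)$ consists of a partition~$\Rc$ of~$X$ into intervals of~$<_1$, called \emph{rows}, and a partition~$\Cc$ into intervals of~$<_2$, called \emph{columns}.
Its \emph{cells} are the parts of $\Rc \wedge \Cc$; in particular, cells are non-empty.
If the biorder avoids~$\pi$, then
\begin{equation}\label{eq:MT}
    \card{\Rc \wedge \Cc} \le c_\pi \max(\card{\Rc},\card{\Cc}).
\end{equation}
Indeed, take the 0,1-matrix recording which rows meet which columns, padded with zeros to make it square.
If~\eqref{eq:MT} failed, Theorem~\ref{thm:MT} would give cells in distinct rows and columns arranged like~$\pi$, and one element from each would form an occurrence of~$\pi$.

\section{Chains of partitions}\label{sec:chains}

In this section we introduce the parameter of the induction, treat the base case, and bound its initial value.

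\subsection{Definition}

A \emph{chain} is a sequence $\Qc = (\Qc_0,\dots,\Qc_m)$ of partitions of~$X$, in which $\Qc_0 = \{X\}$, each partition refines or equals the previous one, and~$\Qc_m$ consists of singletons.
It is \emph{$a$-ary} if, for all $i \ge 1$, each part of~$\Qc_{i-1}$ contains at most~$a$ parts of~$\Qc_i$.
It is \emph{binary} if this holds with $a = 2$.
An order is \emph{compatible} with~$\Qc$ if all parts of all the~$\Qc_i$ are intervals of this order.

An order has \emph{width at most~$d$ over~$\Qc$} if it is compatible with some chain $(\Pc_0,\dots,\Pc_m)$ such that, for all~$i$, each part of~$\Pc_i$ is a union of at most~$d$ parts of~$\Qc_i$.
This is a one-sided version of the width of Guillemot and Marx~\cite{GM14}.
The orders of width~1 over~$\Qc$ are exactly those compatible with~$\Qc$.

\begin{lemma}\label{lem:base}
    Two orders compatible with the same binary chain form a separable biorder.
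\end{lemma}
\begin{proof}
    Each part of~$\Qc_{i-1}$ is either a part of~$\Qc_i$ or the union of two, and these are intervals of both orders.
    By induction from $i = m$ down to $i = 0$, the biorder is separable on every part of~$\Qc_i$.
\end{proof}

\subsection{Constructing a chain}

The next lemma is the greedy merging argument of Guillemot and Marx~\cite{GM14}; see also~\cite{tww1}.

\begin{lemma}\label{lem:greedy}
    If $(X,<_1,<_2)$ avoids~$\pi$, then there is a binary chain over which both~$<_1$ and~$<_2$ have width at most~$3c_\pi$.
\end{lemma}
\begin{proof}
    Call a division \emph{sparse} if each row and each column contains at most~$3c_\pi$ cells.
    The division into singletons is sparse.
    Let $(\Rc,\Cc)$ be a sparse division with $p = \max(\card{\Rc},\card{\Cc}) \ge 2$.
    We assume that $p = \card{\Rc}$, the other case being symmetric.
    Form $\lfloor p/2 \rfloor \ge p/3$ disjoint pairs of consecutive rows.
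    By~\eqref{eq:MT}, one of these pairs contains at most~$3c_\pi$ cells in total, and we merge it into a single row.
    No column gains a cell, so the new division is sparse.
    Moreover, each new cell is a union of at most two old ones.

    Starting from singletons, repeat this until one row and one column remain.
    List the divisions obtained, from last to first, as $(\Rc_0,\Cc_0),\dots,(\Rc_m,\Cc_m)$.
    The partitions $\Qc_i = \Rc_i \wedge \Cc_i$ form a binary chain, and the chains $(\Rc_0,\dots,\Rc_m)$ and $(\Cc_0,\dots,\Cc_m)$ witness the bound on the widths of~$<_1$ and~$<_2$.
\end{proof}

\section{Reducing the width}\label{sec:folding}

Let~$Y$ be an interval of an order, partitioned into two arbitrary sets~$A$ and~$B$.
To \emph{fold~$Y$ along $(A,B)$} is to reorder~$Y$ by listing first~$A$ in its current order, and then~$B$ in the reverse of its current order.
For instance, folding $1\,2\,3\,4\,5\,6$ with $A = \{2,3,5\}$ gives $2\,3\,5\,6\,4\,1$.
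The following remark comes from the proof of~\cite[Lemma~2.2]{BBGT24}.

\begin{lemma}\label{lem:fold}
    The orders on~$Y$ before and after a fold form a separable biorder.
\end{lemma}
\begin{proof}
    The first element of~$Y$ stays first if it is in~$A$, and becomes last if it is in~$B$.
    In both cases it can be split off, and we conclude by induction on~$\card{Y}$.
\end{proof}

We come to the key lemma.

\begin{lemma}\label{lem:reduce}
    Let~$<$ have width at most $d \ge 2$ over a chain~$\Qc$.
    Then there is an order~$\prec$ of width at most~$d-1$ over~$\Qc$ such that $(X,<,\prec)$ is separable.
\end{lemma}
\begin{proof}
    Let $(\Pc_0,\dots,\Pc_m)$ be a chain witnessing the width of~$<$.
    For $i = 0,\dots,m$, we construct an order~$\prec_i$ and a partition~$\Pc'_i$ such that
    \begin{itemize}
        \item[(a)] each part of~$\Pc'_i$ is a union of at most~$d-1$ parts of~$\Qc_i$,
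        \item[(b)] each part of~$\Pc'_i$ is an interval of~$\prec_i$, on which~$\prec_i$ agrees with~$<$ or with its reverse, and
        \item[(c)] $(X,<,\prec_i)$ is separable.
    \end{itemize}
    We start with $\Pc'_0 = \{X\}$, and with~$\prec_0$ equal to~$<$.

    Let $i \ge 1$, and call \emph{pieces} the parts of $\Pc'_{i-1} \wedge \Pc_i$.
    Consider a piece $Y = P' \cap P$, where $P' \in \Pc'_{i-1}$ and $P \in \Pc_i$.
    Since~$P$ is an interval of~$<$, property~(b) for~$P'$ shows that~$Y$ is an interval of~$\prec_{i-1}$, on which~$\prec_{i-1}$ agrees with~$<$ or with its reverse.
    Both~$P'$ and~$P$ are unions of parts of~$\Qc_i$, and~$P$ consists of at most~$d$ of them.
    Thus~$Y$ is a union of at most~$d$ parts of~$\Qc_i$.
    We call~$Y$ \emph{full} if there are exactly~$d$.
    In that case $Y = P$, and so
    \begin{center}
        \emph{every full piece is an interval of~$<$.}
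    \end{center}

    Split each full piece~$Y$ into~$A$ and~$B$, where~$A$ is one of its parts in~$\Qc_i$ and~$B$ is the union of the other~$d-1$, and fold~$Y$ along $(A,B)$.
    Leave the other pieces as they are.
    This turns the partition into pieces into~$\Pc'_i$, and the order~$\prec_{i-1}$ into~$\prec_i$.
    Property~(a) holds because $d \ge 2$, and~(b) follows from the definition of a fold.
    For~(c), perform the folds one at a time.
    The pieces are disjoint, so when the turn of~$Y$ comes, it is an interval of both~$<$ and the current order, and these two orders are equal or opposite on~$Y$.
    By Lemma~\ref{lem:fold}, the folded order and~$<$ form a separable biorder on~$Y$.
    By Lemma~\ref{lem:subst}, they form a separable biorder on~$X$.

    Finally, let~$\prec$ be~$\prec_m$.
    Since~$\Pc'_i$ refines both~$\Pc'_{i-1}$ and~$\Pc_i$, the sequence $(\Pc'_0,\dots,\Pc'_m)$ is a chain.
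    Every fold made after stage~$i$ takes place inside a part of~$\Pc'_i$, so these parts remain intervals.
    Hence~$\prec$ is compatible with this chain, and the lemma follows from~(a) and~(c).
\end{proof}

\mainthm*
\begin{proof}
    Let $(X,<_1,<_2)$ encode~$\sigma$, and let~$\Qc$ be the binary chain given by Lemma~\ref{lem:greedy}.
    By repeated use of Lemma~\ref{lem:reduce}, each of~$<_1$ and~$<_2$ is at distance at most $3c_\pi - 1$ from an order compatible with~$\Qc$.
    By Lemma~\ref{lem:base}, these two compatible orders are at distance at most~1.
    The distance between~$<_1$ and~$<_2$ is thus at most $2(3c_\pi - 1) + 1 = 6c_\pi - 1$.
\end{proof}

\section{A quadratic bound}\label{sec:poly}

Lemma~\ref{lem:reduce} does not require a binary chain.
To prove Theorem~\ref{thm:poly}, we trade width for arity: we show that the cost of arity is only logarithmic, and then construct chains of large arity over which the width is less than~$2\card{\pi}$.

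\subsection{Chains of large arity}

The next lemma combines merge sort with the closure of products under substitution, for which see~\cite[Lemma~2.1]{BBGT24}.

\begin{lemma}\label{lem:arity}
    Two orders compatible with the same $a$-ary chain are at distance at most $\ceil{\log a}$.
\end{lemma}
\begin{proof}
    We first check that any two orders~$<,\prec$ on at most~$2^r$ elements are at distance at most~$r$.
    This is clear for one element.
    Otherwise, split the elements into non-empty sets $A \prec B$ of size at most~$2^{r-1}$.
    Folding~$<$ along $(A,B)$ puts~$A$ before~$B$ in one step.
    By induction, $r-1$ further steps sort each of~$A$ and~$B$ according to~$\prec$.
    They can be performed in~$A$ and~$B$ simultaneously, as direct sums preserve separability.

    Now let~$\Qc$ be an $a$-ary chain, and let $r = \ceil{\log a}$.
    Call \emph{children} of a part of~$\Qc_{i-1}$ the parts of~$\Qc_i$ that it contains.
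    An order compatible with~$\Qc$ amounts to an order on the children of each part, at each level.
    Given two compatible orders, join the two orders on each set of children by exactly~$r$ steps, and perform the $j$th steps simultaneously for $j = 1,\dots,r$.
    This gives a sequence of compatible orders, in which any two consecutive ones form a separable biorder.
    Indeed, if this biorder is separable on each child of a part, then it is separable on the part, by following the recursive splitting of the set of children.
\end{proof}

\subsection{Unbalanced divisions}

From now on, fix a biorder $(X,<_1,<_2)$ on~$n$ elements that avoids a pattern~$\pi$ of size~$k$, and set
\[ c = c_\pi, \qquad b = kc^k, \qquad \lambda = 3b, \qquad s = 3c\lambda. \]
The first item below is a form of the Alon--Friedgut conjecture, which Klazar~\cite{Klazar00} showed to be equivalent to the linear bound of Theorem~\ref{thm:MT}.
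The pigeonhole argument in its proof is the one from~\cite{MT04}.

\begin{lemma}\label{lem:unbalanced}
    Let~$\Ac$ and~$\Bc$ be the two partitions of a division, in either order.
    \begin{enumerate}
        \item If each part of~$\Ac$ meets at least~$k$ parts of~$\Bc$, then $\card{\Ac} \le b\card{\Bc}$.
        \item If each part of~$\Ac$ meets at least~$s$ parts of~$\Bc$, then $\card{\Ac} \le c\card{\Bc}/s$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    For the first item, suppose that $\card{\Ac} > b\card{\Bc}$.
    Gather the parts of~$\Ac$ into~$\card{\Bc}$ groups, each of at least~$b$ consecutive parts.
    By~\eqref{eq:MT}, applied after merging each group, the union of some group meets at most~$c$ parts of~$\Bc$.
    Each of the at least~$kc^k$ members of this group meets~$k$ of these parts, and there are at most~$c^k$ ways to choose~$k$ of them.
    So~$k$ parts of~$\Ac$ all meet the same~$k$ parts of~$\Bc$.
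    This yields an occurrence of~$\pi$, a contradiction.

    For the second item, \eqref{eq:MT} gives $s\card{\Ac} \le c\max(\card{\Ac},\card{\Bc})$.
    As $s > c$, the maximum must be~$\card{\Bc}$.
\end{proof}

\subsection{Alternating rows and columns}

\begin{lemma}\label{lem:alternate}
    There are partitions $\Ac_{-1},\Ac_0,\Ac_1,\dots$ of~$X$, into intervals of~$<_1$ for odd indices and of~$<_2$ for even indices, with the following properties.
    \begin{enumerate}
        \item We have $\Ac_{-1} = \Ac_0 = \{X\}$, the partition~$\Ac_i$ consists of singletons for $i \ge n$, and~$\Ac_{i+2}$ refines~$\Ac_i$ for all~$i$.
        \item For $i \ge 0$, each part of~$\Ac_i$ meets fewer than~$2k$ parts of~$\Ac_{i-1}$, and fewer than~$2s$ parts of~$\Ac_{i+1}$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Start with $\Ac_i = \{X\}$ for $i < n$, and with singletons for $i \ge n$.
    As long as a part~$P$ of some~$\Ac_i$ violates the second property, cut~$P$ into two intervals as follows.
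    \begin{itemize}
        \item If~$P$ meets at least~$2k$ parts of~$\Ac_{i-1}$, make a \emph{backward cut}, so that each side meets at least~$k$ of them.
        \item Otherwise~$P$ meets at least~$2s$ parts of~$\Ac_{i+1}$. Make a \emph{forward cut}, so that each side meets at least~$s$ of them.
    \end{itemize}
    In both cases, it suffices to cut after the shortest initial segment of~$P$ that meets enough parts.
    We say that this cut is \emph{created at level~$i$}, and we copy it to those of $\Ac_{i+2},\Ac_{i+4},\dots$ in which it is missing.
    Only $\Ac_0,\dots,\Ac_{n-1}$ can change, so the process terminates.
    All requirements then hold, except possibly $\Ac_0 = \{X\}$.
    To obtain it, we show that at all times
    \begin{equation}\label{eq:invariant}
        \card{\Ac_i} \le \lambda^i \qquad \text{for all } i \ge 0.
    \end{equation}

    This is true initially, and it is always true for $i \ge n$.
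    Suppose that it has held until some cut is created.
    Let~$u_i$ and~$v_i$ count the backward and forward cuts created at level~$i$, up to and including this one.

    Assume that $u_i > 0$, which forces $i \ge 1$, and consider the moment at which the last of these~$u_i$ cuts is chosen.
    On their own, these cuts divide~$X$ into $u_i + 1$ intervals, and we claim that each such interval~$I$ meets at least~$k$ parts of~$\Ac_{i-1}$.
    Take the most recent of the one or two cuts bounding~$I$.
    When it was created, the other one, if any, was already in~$\Ac_i$, so one side of the part being cut was contained in~$I$.
    This side met at least~$k$ parts of~$\Ac_{i-1}$, and~$\Ac_{i-1}$ has only been refined since.
    This proves the claim.
    Lemma~\ref{lem:unbalanced} and~\eqref{eq:invariant} now bound~$u_i$, and the same argument with~$s$ and~$\Ac_{i+1}$ bounds~$v_i$.
    For all $i \ge 0$, we get
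    \[ u_i \le b\lambda^{i-1} = \lambda^i/3 \qquad \text{and} \qquad v_i \le c\lambda^{i+1}/s = \lambda^i/3. \]
    In particular $u_0 = v_0 = 0$, so~$\Ac_0$ still has one part.
    For $1 \le i < n$, every cut of~$\Ac_i$ is a cut of~$\Ac_{i-2}$ or was created at level~$i$.
    By induction on~$i$, we find
    \[ \card{\Ac_i} \le \card{\Ac_{i-2}} + u_i + v_i \le \lambda^{i-1} + 2\lambda^i/3 \le \lambda^i, \]
    so~\eqref{eq:invariant} is preserved.
\end{proof}

\polythm*
\begin{proof}
    Let $(X,<_1,<_2)$ encode~$\sigma$.
    Take the partitions of Lemma~\ref{lem:alternate}, and set $\Qc_i = \Ac_{i-1} \wedge \Ac_i$.
    Since~$\Ac_{i+1}$ refines~$\Ac_{i-1}$, the sequence $\Qc = (\Qc_0,\dots,\Qc_{2n})$ is a chain.
    It is $2s$-ary, because a part of~$\Qc_i$ lies in a part of~$\Ac_i$, and so meets fewer than~$2s$ parts of~$\Ac_{i+1}$.
    Hence the two chains
    \[ \Qc^{(1)} = (\Qc_0,\Qc_1,\Qc_3,\dots,\Qc_{2n-1}) \qquad \text{and} \qquad \Qc^{(2)} = (\Qc_0,\Qc_2,\Qc_4,\dots,\Qc_{2n}) \]
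    are $4s^2$-ary.
    Fix an order~$\prec$ compatible with~$\Qc$, and thus with both of them.

    Each part of~$\Ac_i$ is a union of at most $2k-1$ parts of~$\Qc_i$.
    The chains $(\Ac_0,\Ac_1,\Ac_3,\dots,\Ac_{2n-1})$ and $(\Ac_0,\Ac_2,\Ac_4,\dots,\Ac_{2n})$ therefore show that~$<_j$ has width at most $2k-1$ over~$\Qc^{(j)}$, for $j = 1,2$.
    By Lemma~\ref{lem:reduce}, at most $2k-2$ steps lead from~$<_j$ to an order compatible with~$\Qc^{(j)}$.
    By Lemma~\ref{lem:arity}, at most $\ceil{\log(4s^2)}$ more steps lead to~$\prec$.
    Since $s = 9kc^{k+1}$, the distance between~$<_1$ and~$<_2$ is at most
    \[ 4k - 4 + 2\ceil{\log(4s^2)} = O(k \log c) = O(k^2). \qedhere \]
\end{proof}

\end{document}
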